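# Higher Partial Waves, Rotational Symmetry and the Ground State of High Density QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the weak coupling free energy of massless quark matter over all homogeneous pairing patterns, with arbitrary color, flavor, helicity and angular dependence. For three or six flavors we prove that color-flavor locking is the unique minimum at every temperature below the transition. For one flavor we find the exact minimum. It is color-spin locked, but at low temperature it differs from the transverse state usually quoted, and all quarks are gapped. For two flavors we show that rotational invariance is spontaneously broken at zero temperature in the limit $g\to0$. This last effect is very small, and it disappears if the left- and right-handed condensates are held parallel in color.

## 1. Introduction

This paper concerns the form of the diquark condensate in cold quark matter at asymptotically large chemical potential $\mu$. Pairing in this regime is driven by magnetic gluons exchanged at small angles. Such scattering barely distinguishes one partial wave from another, so the symmetry of the ground state is not obvious.

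The size of the gap was found by Son [1], and its prefactor was computed in [2, 3, 4]:

$$
\Delta_0=512\pi^4\Big(\frac{2}{N_f}\Big)^{5/2}\frac{\mu}{g^5}\exp\Big(-\frac{3\pi^2}{\sqrt2\,g}-\frac{\pi^2+4}{8}\Big). \tag{1}
$$

Hsu and Schwetz [5] obtained the same exponent from renormalization group (RG) equations for local operators. They also argued from the gap equation that rotational invariance is unbroken. Their argument covers two flavors and pairs of equal helicity, with a fixed color-flavor structure.

Later work has compared restricted families of states. Color-flavor locking (CFL) [6] was found to be the best s-wave state for three flavors [7, 8], and numerical minimization favors two copies of it for six [7]. For one flavor, Schäfer [9] and Schmitt [10] compared several spin-one states, and the transverse color-spin locked (CSL) state is the accepted weak coupling ground state. Feng, Hou and Ren [11] showed that partial waves mix in the anisotropic states, and found that CSL remains the best of the states they examined. To our knowledge the unrestricted minimum has not been determined for any $N_f$.

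Our aim is to solve the unrestricted problem. As $g\to0$ the free energy, in units of $\mu^2\Delta_0^2$, tends to a functional with no small parameter. We obtain its minimum for $N_f=1,3,6$ from two sharp determinant inequalities. For $N_f=2$ we prove that no minimum is rotationally invariant. We use (1) as it stands and do not compute corrections to it.

Section 2 derives the functional from the RG equations. Section 3 treats three and six flavors, section 4 one flavor, and section 5 two flavors. Section 6 compares the results with earlier work and describes their limits.

## 2. RG Equations and Effective Potential

We take three colors and $N_f$ massless flavors, and consider homogeneous, even-frequency pairing of quarks with opposite momenta. A pair with given helicities and given $J,J_z$ is a single state, so the Cooper interaction is diagonal in these labels. (The recent papers [12] assign separate flows to spin and orbital components and find other exponents. We follow the standard helicity analysis [3, 9].)

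Let $z$ be the cosine of the scattering angle. Away from the forward direction, one gluon exchange is proportional to $1/(1-z)$ for equal helicities and to $(1+z)/[2(1-z)]$ for opposite helicities. The forward peak is the same in all channels. Its electric half is Debye screened, and its magnetic half is cut off by Landau damping at $1-z\propto|\nu|^{2/3}$, where $\nu$ is the energy transfer. Each color antitriplet partial wave therefore feels an attraction [2, 3, 11]

$$
V(\nu)=\bar g^2\Big[\ln\frac{\omega_c}{|\nu|}-K\Big],\qquad \bar g^2=\frac{g^2}{18\pi^2},\qquad \omega_c=256\pi^4\Big(\frac2{N_f}\Big)^{5/2}\frac{\mu}{g^5}. \tag{2}
$$

With $H_J=\sum_{j=1}^J1/j$, the constants for equal and opposite helicities are

$$
\begin{aligned}
K&=3\int_{-1}^1\frac{dz}{1-z}\,[1-P_J(z)]=6H_J, && J\ge0,\\
K&=3\int_{-1}^1\frac{dz}{1-z}\Big[1-\frac{1+z}2\,d^J_{11}(z)\Big]=6H_J-\frac3{J(J+1)}, && J\ge1.
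\end{aligned} \tag{3}
$$

The second line follows from the first, using $(1+z)d^J_{11}=P_J+[(J+1)P_{J-1}+JP_{J+1}]/(2J+1)$. The lowest values are the known ones: $0$ for $J=0$, and $9/2$ and $6$ for opposite and equal helicities at $J=1$.

At the cutoff $\Lambda=\omega_ce^{-\ell}$, the attractive coupling $u$ in one channel obeys Son's equation, corrected by the quark self-energy [3, 4]:

$$
\frac{du}{d\ell}=\bar g^2+\frac{u^2}{1+2\bar g^2\ell},\qquad u\simeq\bar g^2(\ell-K)\quad\text{for }\bar g\ell\ll1 . \tag{4}
$$

Setting $u=\bar g\tan\theta$ gives $d\theta/d\ell\simeq\bar g(1-2\bar g^2\ell\sin^2\theta)$. The Landau pole is thus at $\ell=\pi/2\bar g+(\pi^2+4)/8+K+O(g)$, and close to it

$$
\frac1u=\ln\frac{2\Lambda}{\Delta_0}+K \tag{5}
$$

up to terms which vanish with $g$. In the color sextet the constant term in (4) is $-\bar g^2/2$, so the coupling stays repulsive and of order $g$.

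We stop the flow at $\ln(\Lambda/\Delta_0)\sim\ln(1/g)$. The sextet coupling and the remaining gluon exchange are then negligible compared with $u$, as is the effect of the condensate on the gluons [13]. What is left is a BCS theory in a thin shell, with antitriplet couplings (5), for which mean field theory is exact as $\Lambda/\mu\to0$.

Describe the quarks by Pauli spinors, with helicity projectors $\Pi_\pm=(1\pm\boldsymbol\sigma\cdot\hat k)/2$. The pair field coupling $\mathbf k$ to $-\mathbf k$ is $\Delta(\hat k)\,i\sigma_2$, where

$$
\Delta=\sum_a\epsilon_a\otimes D_a,\qquad D_a=R_a\Pi_++L_a\Pi_-+\mathbf W_a\cdot\boldsymbol\sigma,\qquad \hat k\cdot\mathbf W_a=0 . \tag{6}
$$

Here $(\epsilon_a)_{bc}=\epsilon_{abc}$ acts on color. The flavor matrices $R_a,L_a,\mathbf W_a$ are arbitrary functions of $\hat k$, subject only to Fermi statistics:

$$
R_a(-\hat k)^T=-R_a(\hat k),\qquad L_a(-\hat k)^T=-L_a(\hat k),\qquad \mathbf W_a(-\hat k)^T=\mathbf W_a(\hat k). \tag{7}
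$$

The operator $K$ acts by the first line of (3) on the spherical harmonics in $R_a$ and $L_a$. It acts by the second line on the vector harmonics in $\mathbf W_a$.

Integrating out the quarks, the cutoff cancels against (5), as in Weinberg's treatment of BCS theory [14]. In units $\Delta_0=1$, the free energy density relative to the normal state is $\mu^2F/4\pi^2$, with

$$
F=\big\langle{\rm Tr}\,\Phi(X)\big\rangle+\big\langle{\rm Tr}\,\Delta^\dagger K\Delta\big\rangle,\qquad X=\Delta\Delta^\dagger . \tag{8}
$$

Brackets denote the average over $\hat k$. The eigenvalues of $X$ are the squared gaps, and

$$
\Phi(x)=x\ln\frac T{T_0}+2T\sum_{n\ge0}\int_{-\infty}^\infty d\xi\,\Big[\frac xt-\ln\Big(1+\frac xt\Big)\Big]_{t=\omega_n^2+\xi^2}, \tag{9}
$$

where $\omega_n=(2n+1)\pi T$ and $T_0=e^{\gamma_E}/\pi$. At $T=0$ this becomes

$$
\Phi(x)=\frac x2(\ln x-1)=\frac12\int_0^\infty dt\,\Big[\frac x{1+t}-\ln\Big(1+\frac xt\Big)\Big]. \tag{10}
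$$

Special cases of (8) appear in [7, 11]. Its derivation is at the usual level of weak coupling calculations. The minimization that follows is rigorous.

The function $\Phi$ is strictly convex and grows faster than $x$, and the eigenvalues of $K$ tend to infinity with finite multiplicities. Minimizing sequences therefore have subsequences converging in mean square, and a minimum exists. From (9) and (10) we also have a comparison principle for nonnegative matrices of the same size and trace:

$$
\det(t+X)\le\det(t+X')\ \text{ for all }t>0\quad\Longrightarrow\quad{\rm Tr}\,\Phi(X)\ge{\rm Tr}\,\Phi(X'). \tag{11}
$$

Equality requires equal spectra. Comparisons of this kind are known for the von Neumann entropy [15].

We call a state rotationally invariant if every rotation can be undone by color, chiral flavor and phase transformations. Matrix norms below are Hilbert–Schmidt norms.

## 3. Color-Flavor Locking

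If all gaps could be equal, the first term of (8) would be easy to minimize. Antisymmetry in color prevents this, and we now find the best spectrum that it allows.

Let $D_1,D_2,D_3$ be arbitrary complex $N\times N$ matrices. Define $S=\sum_aD_aD_a^\dagger$ and $S'=\sum_aD_a^\dagger D_a$, and write tr for the $N$-dimensional trace. The color blocks of $X$ are

$$
X_{ab}=\delta_{ab}S-D_bD_a^\dagger . \tag{12}
$$

It follows that, for any vector $v=(v_1,v_2,v_3)$,

$$
\sum_aX_{aa}=2S,\qquad v^\dagger(2S-X)v=\frac12\sum_{a,b}\big|D_a^\dagger v_b+D_b^\dagger v_a\big|^2\ge0 . \tag{13}
$$

Put $w=(1+2S)^{-1}$ and $E=\sum_aD_a^\dagger wD_a$, so that ${\rm tr}\,E={\rm tr}\,wS$. For any real $m$, (12) also gives

$$
{\rm Tr}(wXwX)={\rm tr}\,w^2S^2+{\rm tr}\,E^2\ge{\rm tr}\,(w^2S^2+2m\,wS-m^2). \tag{14}
$$

Now let $H=1+X$ and $Y=c\sqrt w$ with $c$ real, and use the identity

$$
H^{-1}=2Y-YHY+(1-YH)H^{-1}(1-HY).
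$$

By (13) we have $H^{-1}\ge w$, which we insert in the last term. Taking the trace and using (13) and (14), we obtain ${\rm Tr}\,H^{-1}\ge\sum_sh(s)$, summed over the eigenvalues $s$ of $S$. With $A=1+2s$ and $B=1+s/2$,

$$
\begin{aligned}
h(s)&=\frac3A+\frac{8cs}{A^{3/2}}-\frac{4c^2sB}{A^2}-c^2\Big(\frac sA-m\Big)^2\\
&=h_0(s)-\frac{4sB}{A^2}\Big(c-\frac{\sqrt A}B\Big)^2-c^2\Big(\frac sA-m\Big)^2,\qquad h_0=\frac8{3B}+\frac1{3A}.
\end{aligned} \tag{15}
$$

Let $s_0={\rm tr}\,S/N$, with corresponding values $A_0,B_0$, and choose $c=\sqrt{A_0}/B_0$ and $m=s_0/A_0$. The two subtracted terms in (15) are then $(s-s_0)^2$ times

$$
\frac{s}{A^2BB_0^2}\Big(\frac{3-\sqrt{AA_0}}{\sqrt A+\sqrt{A_0}}\Big)^2\le\frac1{2BB_0^2}\qquad\text{and}\qquad\frac1{A^2A_0B_0^2}\le\frac4{3AA_0^2}.
$$

The first bound uses $|3-\sqrt{AA_0}|\le A+\sqrt{AA_0}$ and $2s<A$. The second uses $A\ge1$ and $4B_0^2-3A_0=(1-s_0)^2$. On the other hand,

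$$
h_0(s)=h_0(s_0)+h_0'(s_0)(s-s_0)+(s-s_0)^2\Big[\frac2{3BB_0^2}+\frac4{3AA_0^2}\Big]. \tag{16}
$$

Hence $h(s)$ lies above the tangent to $h_0$ at $s_0$, strictly so for $s\ne s_0$. The linear term drops out of the sum over eigenvalues. Rescaling $X$ by $t$, we find

$$
{\rm Tr}\,\frac1{t+X}\ge\frac N3\Big[\frac8{t+x}+\frac1{t+4x}\Big],\qquad x=\frac{{\rm Tr}\,X}{4N}. \tag{17}
$$

Integrating from $t$ to infinity gives our first determinant inequality,

$$
\det(t+X)\le\big[(t+x)^8(t+4x)\big]^{N/3}. \tag{18}
$$

It is saturated by the CFL matrices $D_a=\sqrt x\,\epsilon_a\otimes1$ when $N$ is a multiple of three.

These are essentially the only such matrices. Equality with $x>0$ requires $S=2x$, and likewise $S'=2x$. It also requires $X=x(1+3\mathcal P)$, with $\mathcal P$ a projector of rank $N/3$. By (13) the color trace of $\mathcal P$ is $1/3$. If $v^j$ is an orthonormal basis of its range, the $N$ vectors $\sqrt3\,v^j_a$ therefore resolve the identity on $\mathbb C^N$, and so they are orthonormal. The same holds for the components of $u^j=\Delta^\dagger v^j/(2\sqrt x)$.

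Since $X=2S$ on $v^j$, (13) shows that $D_a^\dagger v_b^j$ is antisymmetric in $a,b$. Thus $D_a^\dagger v^j_b=\sqrt x\,\epsilon_{abc}u^j_c$, which means that $D_a=\sqrt x\,U(\epsilon_a\otimes1)U'$ with $U,U'$ unitary.

Suppose in addition that $D_a^T=-D_a$, and write $U'=VU^T$. Then $(\epsilon_a\otimes1)V=V^T(\epsilon_a\otimes1)$, so $V$ commutes with every $\epsilon_a^T\epsilon_b\otimes1$. The products $\epsilon_a^T\epsilon_b$ span the $3\times3$ matrices. Hence $V=1\otimes V'$ with $V'$ symmetric and unitary. Such a matrix is $V''V''^T$ with $V''$ unitary, and can be absorbed in $U$.

We now apply (18) at each $\hat k$ with $N=2N_f$. Using (11) and $K\ge0$,

$$
F\ge\frac{2N_f}3\min_{x\ge0}\big[8\Phi(x)+\Phi(4x)\big]. \tag{19}
$$

For $T<T_0$ the minimum on the right is at a unique $x>0$. Equality forces $K\Delta=0$, so that $\mathbf W_a=0$ and $R_a,L_a$ are constant and antisymmetric. Each chirality then saturates (18) separately. We conclude:

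*For $N_f=3$ or $6$ and every $T<T_0$, the minimum of $F$ is the rotationally invariant state with $N_f/3$ copies of CFL. It is unique up to chiral flavor and phase transformations.*

At $T=0$ one has $\sqrt x=2^{-1/3}$, and (19) reads $F\ge-2^{4/3}N_f$. This bound holds for every $N_f$.

## 4. Color-Spin Locking

For one flavor, (7) forbids $J=0$. The $D_a$ are $2\times2$ matrices, and we need a finer inequality than (18).

Define $p={\rm Tr}\,X/4$ and $C_{ab}={\rm tr}\,D_aD_b^\dagger$. Let $n$ be a $2\times2$ matrix with ${\rm tr}\,n^\dagger D_a=0$ for all $a$, normalized by $\|n\|^2=\det C$. We first establish the identity

$$
\det(t+X)=t^2\det(t+S)\det(t+S')+t\,{\rm tr}\big[n^\dagger(t+S)\,n\,(t+S')\big]+|\det n|^2 . \tag{20}
$$

Consider the special family

$$
D_1=\begin{pmatrix}0&\sqrt P\\0&0\end{pmatrix},\quad D_2=\begin{pmatrix}0&0\\\sqrt Q&0\end{pmatrix},\quad D_3=\begin{pmatrix}\sqrt{M_1}&0\\0&\sqrt{M_2}\end{pmatrix}. \tag{21}
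$$

Here $\Delta$ splits into blocks of sizes $1,1,2,2$, and

$$
\det(t+X)=\prod_{i=1,2}\big[t(t+M_i+P)(t+M_i+Q)+M_iPQ\big]. \tag{22}
$$

This agrees with (20), because $S={\rm diag}(M_1+P,M_2+Q)$, $S'={\rm diag}(M_1+Q,M_2+P)$ and $n=\sqrt{PQ}\,{\rm diag}(\sqrt{M_2},-\sqrt{M_1})$. Symmetry extends the result to all $D_a$, as follows.

Regard the $D_a$ as vectors in $\mathbb C^4$ and set $G=\sum_a|D_a\rangle\langle D_a|$. The adjugate of $G$ is $|n\rangle\langle n|$. The coefficient $e_k$ of $t^{6-k}$ in $\det(t+X)$ is invariant under $U(3)$ acting on the index $a$, so it is a homogeneous polynomial of degree $k$ in $G$.

If $G$ has rank at most two, we can take $D_3=0$. The spectrum of $X$ then consists of those of $S$ and $S'$ and two zeros. So the difference between $\det(t+X)$ and the first term of (20) vanishes for rank two, and therefore lies in the ideal generated by the $3\times3$ minors of $G$ [16]. Its coefficient of $t^{6-k}$ has the form $\langle n|\Gamma_k(G)|n\rangle$, with $\Gamma_k$ of degree $k-3$. By averaging, we may take $\Gamma_k$ covariant under unitary changes $D_a\to UD_aU'$.

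This coefficient is zero for $k=1,2$, and is a multiple of $\|n\|^2$ for $k=3$. For $k=4$, Schur's lemma allows $G$, its two partial traces and its trace. Since $G|n\rangle=0$, the coefficient is a combination of ${\rm tr}\,n^\dagger Sn$, ${\rm tr}\,n^\dagger nS'$ and $p\|n\|^2$. These are linearly independent on the family (21), which therefore fixes all the constants.

For $k=5,6$, continuity lets us assume $\det n\ne0$. The matrices $\tau_a=D_an^\dagger$ are traceless and independent. They obey $\tau_a\tau_b\tau_c-\tau_c\tau_b\tau_a=\kappa\,\epsilon_{abc}$, with $\kappa={\rm tr}\,\tau_1\tau_2\tau_3\ne0$. Hence $(\Delta^{-1})_{cb}=n^\dagger\tau_b\tau_c/\kappa$. The adjugate of $n^\dagger\tau_b\tau_c$ is $(\det n^\dagger)D_cn^\dagger D_b$, and taking the adjugate preserves the norm of a $2\times2$ matrix. Thus

$$
e_6=|\det\Delta|^2,\qquad e_5=|\det\Delta|^2\,\|\Delta^{-1}\|^2=\Big|\frac{\det\Delta\,\det n}{\kappa}\Big|^2\,{\rm tr}(n^\dagger SnS').
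$$

The numbers $|\det\Delta|$, $|\det n|$ and $|\kappa|$ are invariant under the unitary changes above. They are also invariant under linear maps of the index $a$ whose determinant has modulus one. Together these bring any generic triple to the form (21), and (20) follows.

Next we bound each term of (20). Unitary changes give $n=\|n\|\,{\rm diag}(\sin\psi,-\cos\psi)$ with $0\le\psi\le\pi/2$, and

$$
D_a=\begin{pmatrix}v_a\cos\psi&d_a\\d'_a&v_a\sin\psi\end{pmatrix}.
$$

Put $M=|v|^2$, $P=|d|^2$, $Q=|d'|^2$, so that $2p=M+P+Q$. Also put $\lambda=\sin2\psi$, $\xi=v\cdot\bar d'$ and $\zeta=v\cdot\bar d$. Direct multiplication gives

$$
\begin{aligned}
{\rm tr}(n^\dagger Sn+n^\dagger nS')&=\|n\|^2\,(\lambda^2M+P+Q),\\
{\rm tr}(n^\dagger SnS')&=\|n\|^2\Big[\tfrac14\lambda^2M^2+\tfrac12\lambda^2M(P+Q)+PQ-\lambda\,{\rm Re}\,\xi\zeta-\tfrac12\lambda^2(|\xi|^2+|\zeta|^2)\Big].
\end{aligned}
$$

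The first line is at most $2p\|n\|^2$. In the second, the last two terms are at most $\lambda(1-\lambda)|\xi\zeta|\le\frac12\lambda(1-\lambda)M(P+Q)$. The bracket is therefore at most $\frac14(\lambda M+P+Q)^2\le p^2$. Finally, $\det(t+S)$ and $\det(t+S')$ are at most $(t+p)^2$, and $|\det n|\le\|n\|^2/2$. This proves our second inequality,

$$
\det(t+X)\le\Big[t(t+p)^2+\tfrac12\det C\Big]^2 . \tag{23}
$$

Equality requires $S=S'=p$.

We return to the free energy. In the helicity basis at $\hat k$, let $r_a,l_a$ be the diagonal entries of $D_a$ and $d_a,d'_a$ the off-diagonal ones. Set $\alpha=(|r|^2+|l|^2)/2$ and $\beta=(|d|^2+|d'|^2)/2$, so that $p=\alpha+\beta$. By (3), the second term of (8) is at least $\langle24\alpha+18\beta\rangle=\langle18p+6\alpha\rangle$.

Let $2\alpha'$ be the smallest eigenvalue of $C$. Testing $C$ on a vector orthogonal to $d$ and $d'$ shows that $\alpha'\le\alpha$. Since $C$ has trace $2p$, we also have $\alpha'\le p/3$ and $\frac12\det C\le\alpha'(p-\alpha')^2$. Define

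$$
f(\alpha,\beta)=\sum_{i=1}^3\Phi(x_i)+12\alpha+9\beta,\qquad\prod_{i=1}^3(t+x_i)=t(t+\alpha+\beta)^2+\alpha\beta^2 . \tag{24}
$$

Then (11) and (23) give

$$
F\ge2\big\langle f(\alpha',p-\alpha')\big\rangle\ge2\min_{0\le2\alpha\le\beta}f(\alpha,\beta). \tag{25}
$$

The bound is attained. The CSL state

$$
R_a=\sqrt\alpha\,e^{i\varphi_R}\hat k_a,\qquad L_a=\sqrt\alpha\,e^{i\varphi_L}\hat k_a,\qquad\mathbf W_a=\sqrt{\beta/2}\,(\mathbf e_a-\hat k_a\hat k) \tag{26}
$$

is pure $J=1$. At each $\hat k$ it is equivalent to (21) with $M_i=\alpha$ and $P=Q=\beta$. It therefore has $F=2f(\alpha,\beta)$.

The minimum of $f$ is unique, because $f$ is strictly convex on the cone $0\le2\alpha\le\beta$. To see this, write the product in (24) as $(t+\alpha)q$, with $q=y^2+\alpha t$ and $y=t+\beta$. The Hessian of $-\ln[(t+\alpha)q]$ in $(\alpha,\beta)$ is

$$
\frac1{q^2}\begin{pmatrix}t^2+q^2/(t+\alpha)^2&2yt\\2yt&2(y^2-\alpha t)\end{pmatrix}.
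$$

On the cone, $q\ge(t+\alpha)(t+4\alpha)$ and $y^2\ge t(t+4\alpha)$. The diagonal entries of the matrix are thus at least $2t(t+4\alpha)$ and $2y^2(t+3\alpha)/(t+4\alpha)$. Their product is at least $4y^2t^2$, strictly so away from the origin. Convexity follows from (9) and (10).

Below $T_c=e^{-9/2}T_0$ the minimum has $\beta>0$, and no state other than (26) attains it. Indeed, equality in (25) forces $\Delta$ to be pure $J=1$. Then $r$ and $l$ are linear in $\hat k$, and by (7), $\mathbf W_a$ is the tangential part of a constant vector $\phi_a$. Equality also forces $\alpha'=\alpha$, constant $\alpha$ and $\beta$, and $S=S'=p$. The last condition gives $|r|=|l|$ and $|d|=|d'|$.

Regarding $\phi$ as a $3\times3$ matrix, we have $|\phi(\mathbf e_1-i\mathbf e_2)|^2=\beta$ for every orthonormal pair $\mathbf e_1,\mathbf e_2$. This implies $\phi^\dagger\phi=\beta/2$, and a color and phase transformation sets $\phi=\sqrt{\beta/2}$. Now $\alpha'=\alpha$ requires $|\hat k\cdot r|^2+|\hat k\cdot l|^2\ge|r|^2+|l|^2$. So $r$ and $l$ are parallel to $\hat k$, and we recover (26).

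It remains to find $\alpha$ and $\beta$. The transverse state has $\alpha=0$ and $\Phi'(\beta)=-9/2$. By convexity it is the minimum exactly when

$$
\partial_\alpha f=\Phi'(0)+\Phi'(\beta)+\beta\Phi''(\beta)+12=\ln\frac T{T_c}+3+\beta\Phi''(\beta)\ge0 . \tag{27}
$$

This holds for $T\ge e^{-3}T_c$. At lower temperatures $\sqrt\beta/T>35$, and $\beta\Phi''=1/2$ up to terms exponentially small in this ratio. To that accuracy there is a second transition at $T=e^{-7/2}T_c$, below which $\alpha>0$.

At $T=0$, put $\alpha=4\beta\sinh^2\vartheta$. The three gaps, each occurring twice, are $\sqrt\beta\,e^{\pm\vartheta}$ and $\sqrt\alpha$. Stationarity of $f$ gives

$$
\ln\beta=-9-2\vartheta\tanh\vartheta,\qquad\ln(2\sinh\vartheta)=-3-\vartheta\coth2\vartheta+2\vartheta\tanh\vartheta . \tag{28}
$$

The solution is $\vartheta\simeq\frac12e^{-7/2}$, so that

$$
\text{gaps}\simeq(1.015,\ 0.985,\ 0.0302)\,e^{-9/2}\Delta_0,\qquad F=-2(\alpha+\beta)\simeq-2e^{-9}\big(1+\tfrac12e^{-7}\big). \tag{29}
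$$

The transverse state has $F=-2e^{-9}$. We conclude:

*For $N_f=1$ and every $T<T_c$, the minima of $F$ are the rotationally invariant states (26), up to color and phase transformations. They are transverse only above $T\simeq e^{-7/2}T_c$. At lower temperature all quarks are gapped.*

## 5. Rotational Symmetry Breaking with Two Flavors

We now take $N_f=2$ and $T=0$. The $J=0$ part of any state, which we call $\Delta_s$, has $R_a=r_a\tau_2$ and $L_a=l_a\tau_2$, where $\tau_2$ is the antisymmetric Pauli matrix in flavor. Its singular values are $|r|$, $|l|$ and $0$, four times each. Define the angle between the two color vectors by $\sin\chi=|r\times l|/(|r||l|)$.

The usual two-flavor (2SC) state has $|r|=|l|=1$, $\chi=0$ and $F=-4$. Changing $\chi$ costs nothing in (8). However, it gives the ungapped right- and left-handed quarks different colors, and they can then pair in the antitriplet channel with $J=1$.

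We begin with a lower bound. Let $\varepsilon(\hat k)=\|\Delta-\Delta_s\|^2$. Since $K\ge9/2$ on $\Delta-\Delta_s$,

$$
F+4\ge\langle\mathcal E\rangle,\qquad\mathcal E(\hat k)={\rm Tr}\,\Phi(X)+4+\tfrac92\varepsilon . \tag{30}
$$

Order the eigenvalues of $X$ as $x_1\ge\dots\ge x_{12}$, and let $y=x_9+\dots+x_{12}$. By convexity,

$$
\mathcal E\ge\sum_{i\le8}\big[\Phi(x_i)+\tfrac12\big]+4\Phi(y/4)+\tfrac92\varepsilon ,
$$

and each term of the sum is nonnegative. Moreover $4\Phi(y/4)+\lambda y\ge-2e^{-2\lambda}$ for any $\lambda$. Whenever $y\le\eta^2\varepsilon$, we therefore have both

$$
\mathcal E\ge\sum_{i\le8}\big[\Phi(x_i)+\tfrac12\big]+\tfrac12\varepsilon-2e^{-8/\eta^2}\qquad\text{and}\qquad\mathcal E\ge-2e^{-9/\eta^2}. \tag{31}
$$

The number $y$ is the squared distance from $\Delta$ to the matrices of rank at most eight. So $y\le\varepsilon$, and we may start with $\eta=1$.

Consider a point where $\mathcal E\le0$. Then (31) gives $\sqrt\varepsilon\le2e^{-4}<0.037$. Since $\Phi(x)+\frac12\ge(1-x)^2/4$ for $x\le1$, it also gives $\sqrt{x_8}>0.973$. Singular values move by at most $\sqrt\varepsilon$, so $|r|,|l|>0.93$.

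Split $\Delta$ into blocks according to the gapped and ungapped modes of $\Delta_s$:

$$
\Delta=\begin{pmatrix}\mathcal H&B_1\\B_2&\Theta\end{pmatrix}.
$$

The singular values of $\mathcal H$ exceed $0.89$. Replacing $\Theta$ by $B_2\mathcal H^{-1}B_1$ gives a matrix of rank eight, so $\sqrt y\le\|\Theta\|+0.6\,\varepsilon$.

The ungapped modes have colors $\hat r=r/|r|$ and $\hat l=l/|l|$. The equal-helicity parts of $\Theta$ vanish, because $\hat r^T\epsilon_a\hat r=\hat l^T\epsilon_a\hat l=0$. The opposite-helicity parts are those of $\pm\sum_a(\hat r\times\hat l)_aD_a$. As $\|\epsilon_a\|^2=2$, Cauchy–Schwarz gives $\|\Theta\|^2\le\frac12\varepsilon\sin^2\chi$. Thus

$$
\sqrt y\le\sqrt\varepsilon\,\Big(\frac{\sin\chi}{\sqrt2}+0.6\sqrt\varepsilon\Big)\qquad\text{wherever }\mathcal E\le0 . \tag{32}
$$

Suppose first that $r$ and $l$ are parallel. Since $\Phi(x)\ge-\sqrt x$, (32) gives $4\Phi(y/4)\ge-1.2\,\varepsilon$, and hence $\mathcal E\ge3.3\,\varepsilon$ at any such point. So $\mathcal E$ is never negative, and it vanishes only if $\varepsilon=0$ and $|r|=|l|=1$. We conclude:

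*Among all states with parallel $r$ and $l$, the 2SC state is the unique minimum up to color and phase transformations. It contains no higher partial waves.*

For general $\chi$, (32) lets us take $\eta=0.73$ in (31). This improves the bound on $\varepsilon$ to $4e^{-15}$ wherever $\mathcal E\le0$. Using (32) once more,

$$
F+4\ge-2e^{-9/\eta^2},\qquad\eta=\frac{\sin\chi}{\sqrt2}+0.0007 . \tag{33}
$$

For an upper bound, take $r=\mathbf e_3$, $l=\mathbf e_1$ and $\mathbf W_a=w\,\delta_{a2}(\hat z-\hat k_z\hat k)$ times the unit flavor matrix. Put $\delta=w\sin\theta=2\sinh\vartheta$, where $\theta$ is the polar angle of $\hat k$. Then $\Delta$ decomposes into four $1\times1$ blocks of modulus $\delta$ and four blocks equivalent to $\left(\begin{smallmatrix}1&\delta\\0&1\end{smallmatrix}\right)$. The eigenvalues of $X$ are $\delta^2$ and $e^{\pm2\vartheta}$, four times each, and the $K$ term is $36\langle\delta^2\rangle$. Using $2\vartheta\le\sinh2\vartheta$,

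$$
F+4\le\big\langle2\delta^2(\ln\delta^2+18)+\delta^4\big\rangle=\tfrac43w^2\big(\ln4w^2-\tfrac53+18\big)+\tfrac8{15}w^4 . \tag{34}
$$

At $4w^2=e^{5/3-19}$ the right side is less than $-1.7\,e^{-19}$. Comparing with (33), every minimum satisfies

$$
-6\,e^{-19}<F+4<-1.7\,e^{-19},\qquad\sin\chi>0.96 . \tag{35}
$$

Our trial state is anisotropic, but the true minimum might still lock rotations to an internal symmetry, as (26) does. We now exclude this.

Suppose that a minimum is rotationally invariant. Its symmetry group is compact and projects onto the rotations, so $\Delta$ is annihilated by $\mathbf J+\mathbf I$, where $\mathbf I$ is some $su(2)$ representation in color and chiral flavor. It follows that $\Delta$ is smooth and that its spectrum, $\varepsilon$ and $\mathcal E$ are independent of $\hat k$. By (30) and (35), $\mathcal E<0$, so $\varepsilon\le4e^{-15}$ everywhere.

The part $\Delta_s$ is invariant by itself, and $\tau_2$ is a flavor singlet. The color part of $\mathbf I$ therefore annihilates the independent vectors $r$ and $l$. A three-dimensional representation of $su(2)$ with two invariant vectors is trivial, so $\mathbf I$ acts only on flavor. Each chirality carries either two singlets or one doublet.

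The rows of $\Delta(\hat k)$ describe quarks at $\mathbf k$, and the columns describe quarks at $-\mathbf k$. An entry vanishes unless the two charges $(\mathbf J+\mathbf I)\cdot\hat k$ add to zero. For flavor weight $m$ and helicity $\pm$, the charge is $m\pm\frac12$ for a row and $m\mp\frac12$ for a column.

Take the three right-handed rows of one flavor state of highest weight. They have positive charge, so they cannot connect to left-handed columns, whose charges are nonnegative.

- If the right-handed flavors form a doublet, these rows connect to a single flavor, through an antisymmetric color matrix $\sum_ar'_a\epsilon_a$. Up to a phase, $|r'-r|\le\sqrt\varepsilon$.
- If they are singlets, $R_a$ is constant and the same holds with $r'=r$.

In both cases $\Delta(\hat k)$ has an exact left null vector which is right-handed and has color $r'$. The same argument for columns gives an exact right null vector which is left-handed, with color $l'$ equally close to $l$.

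Now choose a smooth variation $\Delta_1$ with $\mathbf W_a$ proportional to $\overline{(r\times l)}_a$, which connects these two flavor states at some $\hat k$. Condition (7) allows this, since it only determines the LR block from the RL block. The matrix element between the two null vectors is proportional to $\overline{(r\times l)}\cdot(r'\times l')$, which is nonzero by (35).

Let $\Theta_1(\hat k)$ be the block of $\Delta_1$ between the null spaces of $\Delta$. Under $\Delta\to\Delta\pm\lambda\Delta_1$, the nonzero eigenvalues of $X$ contribute smoothly to $F$. The vanishing singular values become $\lambda$ times those of $\Theta_1$, up to $O(\lambda^2)$. Hence

$$
F[\Delta+\lambda\Delta_1]+F[\Delta-\lambda\Delta_1]-2F[\Delta]=2\lambda^2\ln\lambda\,\big\langle\|\Theta_1\|^2\big\rangle+O(\lambda^2). \tag{36}
$$

This is negative for small $\lambda>0$, which contradicts minimality. We conclude:

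*For $N_f=2$ and $T=0$, every minimum of $F$ breaks rotational invariance, and no internal transformation restores it.*

We add three comments.

- The rotationally invariant states form a closed set. Their lowest free energy therefore exceeds the minimum by a positive amount, which does not depend on $g$.

- This amount is tiny, since the whole gain in (35) is less than one part in $10^8$ of the condensation energy. By power counting we expect two-gluon exchange to make the energy depend on $\chi$ at relative order $g^2$. That effect vanishes asymptotically, but it should dominate at any realistic density. If it aligns the condensates, the result for parallel $r$ and $l$ is the relevant one.

- The breaking requires low temperature. For any $N_f\ge2$, convexity lets us drop the off-diagonal helicity blocks of $X$ and average the diagonal ones over $\hat k$ without increasing $F$. The averaged blocks are those of $\Delta_s\Delta_s^\dagger$, plus nonnegative matrices of total trace $\langle\varepsilon\rangle$. Since $\Phi'\ge\ln(T/T_0)$, we obtain $F[\Delta]\ge F[\Delta_s]+[\frac92+\ln(T/T_0)]\langle\varepsilon\rangle$. All minima are thus pure $J=0$ for $T>e^{-9/2}T_0$.

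## 6. Discussion

We have minimized the asymptotic free energy without an ansatz for the condensate. Rotational invariance survives for one, three and six flavors, and is broken for two.

In the sector studied by Hsu and Schwetz [5] we confirm their conclusion and strengthen it: the s-wave is the global minimum, and the higher waves vanish identically. The unrestricted answer differs for two reasons: (I) the left- and right-handed condensates need not be parallel in color, and (II) a large s-wave gap does not suppress $J=1$ pairing among the quarks that it leaves ungapped.

For one flavor, the family (26) and its spectrum were already considered in [9, 10]. Marhauser, Nickel, Buballa and Wambach [17] found a spontaneous equal-helicity component, and a fully gapped spectrum, in a numerical Dyson–Schwinger study at moderate density with CSL symmetry imposed. We have shown that this component persists at asymptotic density, computed its size and onset temperature, and proved that no state of any symmetry lies lower. The phases $\varphi_R,\varphi_L$ are not fixed at this order.

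For three and six flavors, (18) extends the s-wave comparisons of [7, 8] to all channels and all temperatures. Related norm inequalities for antisymmetric $3\times3$ block matrices were used by Haagerup and Musat [18] in the theory of quantum channels.

Several questions remain open. We have not found the exact two-flavor minimum, only its symmetry breaking and the bounds (35). For four and five flavors we have only (19) and the last comment of section 5. Quark masses, inhomogeneous condensates and corrections which vanish with $g$ lie outside our analysis.

## References

[1] D. T. Son, Phys. Rev. D 59 (1999) 094019.

[2] T. Schäfer and F. Wilczek, Phys. Rev. D 60 (1999) 114033; R. D. Pisarski and D. H. Rischke, Phys. Rev. D 61 (2000) 074017.

[3] W. E. Brown, J. T. Liu and H.-C. Ren, Phys. Rev. D 61 (2000) 114012; Phys. Rev. D 62 (2000) 054016.

[4] Q. Wang and D. H. Rischke, Phys. Rev. D 65 (2002) 054005.

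[5] S. D. H. Hsu and M. Schwetz, hep-ph/9908310.

[6] M. Alford, K. Rajagopal and F. Wilczek, Nucl. Phys. B 537 (1999) 443.

[7] T. Schäfer and F. Wilczek, hep-ph/9811473; T. Schäfer, Nucl. Phys. B 575 (2000) 269.

[8] N. Evans, J. Hormuzdiar, S. D. H. Hsu and M. Schwetz, Nucl. Phys. B 581 (2000) 391; D. K. Hong, hep-ph/0101025; I. Giannakis and H.-C. Ren, hep-ph/0108256.

[9] T. Schäfer, Phys. Rev. D 62 (2000) 094007.

[10] A. Schmitt, Phys. Rev. D 71 (2005) 054016.

[11] B. Feng, D.-F. Hou and H.-C. Ren, arXiv:0711.0496; arXiv:0810.3142.

[12] Y. Fujimoto, arXiv:2508.19222; arXiv:2508.19728.

[13] D. H. Rischke, nucl-th/0103050.

[14] S. Weinberg, Nucl. Phys. B 413 (1994) 567.

[15] G. Mitchison and R. Jozsa, Phys. Rev. A 69 (2004) 042304.

[16] W. Bruns and U. Vetter, *Determinantal Rings*, Lecture Notes in Mathematics 1327 (Springer, 1988).

[17] F. Marhauser, D. Nickel, M. Buballa and J. Wambach, hep-ph/0612027.

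[18] U. Haagerup and M. Musat, arXiv:1408.6476.
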